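\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{\textbf{Remark}}[section]

\newcommand{\n}{\nabla}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cp}{\mathfrak{c}_p}
\newcommand{\madm}{\mathfrak{m}_{ADM}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Inequalities for $p$-capacitary functions via a Sard theorem]{Sharp inequalities for $p$-capacitary functions in $3$-manifolds with nonnegative scalar curvature via a Sard theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequalities of Xia-Yin-Zhou for $p$-capacitary functions, $1<p<3$, in asymptotically flat $3$-manifolds with nonnegative scalar curvature, including the Schwarzschild rigidity. The main new ingredient is an elementary lemma which shows that the critical values of such a function form a null set, so that the $p$-Laplace equation need not be regularized. Both inequalities then follow by averaging a single monotone quantity.
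\end{abstract}

\maketitle

\section{Introduction}

The Riemannian Penrose inequality of Huisken-Ilmanen \cite{HI} and Bray \cite{Br} bounds the ADM mass of an asymptotically flat $3$-manifold with nonnegative scalar curvature from below in terms of the area of its horizon. Bounds in terms of the capacity of the boundary were obtained by Bray \cite{Br} and Bray-Miao \cite{BM}, and in terms of the $p$-capacity by Xiao \cite{Xiao}.

After Stern's work \cite{St}, such results have been approached through the level sets of harmonic functions, by Agostiniani-Mazzieri-Oronzio \cite{AMO}, Miao \cite{M1} and Oronzio \cite{O}, and of $p$-harmonic functions, by Agostiniani-Mantegazza-Mazzieri-Oronzio \cite{AMMO} and Hirsch-Miao-Tam \cite{HMT}. Xia-Yin-Zhou \cite{XYZ} proved, for every $p\in(1,3)$, a family of inequalities which are sharp on Schwarzschild manifolds. The case of minimal boundary was treated independently by Mazurowski-Yao \cite{MY}. Our purpose is to give a simpler proof of the main theorem of \cite{XYZ}. We begin with the setting.

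Throughout, $(M,g)$ is a smooth, connected, complete $3$-manifold with compact boundary $\Sigma$, and it is one-end asymptotically flat. This means that the complement of a compact set is diffeomorphic to the exterior of a ball in $\rr^3$, that $g_{ij}=\delta_{ij}+O_2(|x|^{-\tau})$ there for some $\tau>\frac12$, and that the scalar curvature $R$ is integrable. Let $G=\Ric-\frac12Rg$ and $X=x^i\partial_i$. We use the standard expression for the ADM mass (see \cite{MT}, \cite[Theorem 2.3]{He})
\begin{equation}\label{adm}
\madm=-\frac1{8\pi}\lim_{r\to\infty}\int_{\{|x|=r\}}G(X,\nu),
\end{equation}
where $\nu$ is the outward unit normal.

For $p\in(1,3)$, the $p$-capacitary function $u$ is the weak solution to
\begin{equation}\label{plap}
\dv(|\n u|^{p-2}\n u)=0\ \hbox{ in }M,\qquad u=0\ \hbox{ on }\Sigma,\qquad u\to1\ \hbox{ at infinity}.
\end{equation}
The $p$-capacity of $\Sigma$ is $\operatorname{Cap}_p(\Sigma)=\int_\Sigma|\n u|^{p-1}$, and we put
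$$a=\frac{3-p}{p-1}>0,\qquad \cp=\Big(\frac{\operatorname{Cap}_p(\Sigma)}{4\pi}\Big)^{\frac1{p-1}}.$$
We take two things from nonlinear potential theory. The first is the classical theory \cite{DB,To,Li}, summarized in \cite[Section 2]{BFM}: $u$ is unique, obeys the maximum principle, is locally $C^{1,\alpha}$, and is smooth, up to the boundary, wherever $\n u\ne0$; moreover $0<u<1$ off $\Sigma$, and $\n u\ne0$ on $\Sigma$. The second is the leading term of $u$ at infinity \cite[Theorem 3.1]{BFM},
\begin{equation}\label{expansion}
u=1-\frac{\cp}{a}|x|^{-a}+o_2(|x|^{-a}).
\end{equation}

For $k\in(-1,1]$ define
\begin{equation}\label{r0}
\begin{gathered}
r_0=\Big(\cp\int_0^1\theta^{a-1}(1+k\theta)^{-2a}\,d\theta\Big)^{\frac1a},\qquad m=2kr_0,\\
\eta_0=\cp^{-1}r_0^a(1+k)^{2a-1}(1-k).
\end{gathered}
\end{equation}
These are the constants $r_0,m,\eta(r_0)$ of \cite{XYZ}: with $I_a(k)=\int_0^{|k|}t^{a-1}(1+\operatorname{sgn}(k)t)^{-2a}dt$, one has $m=2\operatorname{sgn}(k)(I_a(k)\cp)^{1/a}$. The model space is the Schwarzschild exterior
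$$\mathcal M^3_{m,r_0}=\{x\in\rr^3:|x|\ge r_0\},\qquad g_m=\Big(1+\frac m{2|x|}\Big)^4\delta,$$
which is Euclidean when $k=0$. The mean curvature $H$ of $\Sigma$ is taken with respect to the normal pointing into $M$, so that $H=2/r_0$ in the Euclidean model. The main theorem reads as follows.

\begin{Theorem}[Xia-Yin-Zhou]\label{main}
Assume that $R\ge0$, that $\Sigma$ is connected and that $H_2(M,\Sigma)=0$. Let $p\in(1,3)$ and let $u$ solve \eqref{plap}. Then for every $k\in(-1,1)$,
\begin{equation}\label{ineq1}
\begin{aligned}
&4\pi-\frac{(1+k)^2}{(1-k)^2}\eta_0^2\int_\Sigma|\n u|^2\\
&\quad\ge\frac{(1+k)^2r_0}{\eta_0}\,\frac{1-a\eta_0}{m}\bigg\{4\pi\frac{(1-k)^2}{(1+k)^2}-\int_\Sigma\frac{H^2}4+\int_\Sigma\Big(\frac H2-\eta_0|\n u|\Big)^2\bigg\},
\end{aligned}
\end{equation}
\begin{equation}\label{ineq2}
4\pi-\frac{(1+k)^2}{(1-k)^2}\eta_0^2\int_\Sigma|\n u|^2\le8\pi a(\madm-m)\frac{1-a\eta_0}{m}.
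\end{equation}
Either inequality is an equality if and only if $(M,g)$ is isometric to $(\mathcal M^3_{m,r_0},g_m)$.
\end{Theorem}

\begin{Remark}
(i) For $k=0$, the quotient $(1-a\eta_0)/m$ stands for its limit as $k\to0$. By \eqref{Lambda0} below the limit is $1/((a+1)r_0)$. The value recorded in the 2023 arXiv version of \cite{XYZ} has an extra factor $a^2$.

(ii) That version lists only the models with $m\ge0$ as equality cases. The models with $-1<k<0$ have to be included too: they are smooth since $r_0>|m|/2$, satisfy all the hypotheses, and give equality. On both points our statement agrees with the half-space analogue in \cite{XYZ2}.
\end{Remark}

The same proof covers the endpoint $k=1$ and the mass-to-capacity and capacity-to-area inequalities, which are also stated in \cite{XYZ}.

\begin{Theorem}\label{endpoint}
Let $(M,g)$ and $u$ be as in Theorem \ref{main}, and let $k=1$. Then
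\begin{equation}\label{ineq3}
-2\int_\Sigma H|\n u|\le4\pi-2^{4a}I_a(1)^2\int_\Sigma|\n u|^2\le8\pi a\Big(\frac{\madm}m-1\Big).
\end{equation}
Either inequality is an equality if and only if $(M,g)$ is isometric to $(\mathcal M^3_{m,m/2},g_m)$.
\end{Theorem}

\begin{Theorem}\label{capacity}
Let $(M,g)$ be as in Theorem \ref{main}, and define $k\in(-1,1]$ by $\big(\frac{1-k}{1+k}\big)^2=\frac1{16\pi}\int_\Sigma H^2$. Then
$$\madm\ge m,\qquad\sqrt{\frac{|\Sigma|}{16\pi}}\ge\frac{(1+k)^2r_0}2.$$
Either inequality is an equality if and only if $(M,g)$ is isometric to $(\mathcal M^3_{m,r_0},g_m)$.
\end{Theorem}

All three theorems come from one monotone quantity. Fix $k\in(-1,1]$. For $r\ge r_0$ let
\begin{equation}\label{model}
\rho=r\Big(1+\frac m{2r}\Big)^2,\qquad N=\frac{2r-m}{2r+m},\qquad\eta=\frac{N\rho^a}{\cp},\qquad q=\frac{\rho^{2a}}{\cp^2}.
\end{equation}
We regard these as functions of the variable
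\begin{equation}\label{s}
s=\cp\int_{r_0}^rt^{-a-1}\Big(1+\frac m{2t}\Big)^{-2a}dt,
\end{equation}
which ranges over $[0,1)$, by \eqref{r0} and the substitution $t=r_0/\theta$. When $s$ is a regular value of $u$, we write $\Sigma_s=\{u=s\}$ and
\begin{equation}\label{Phi}
\begin{gathered}
A=\int_{\Sigma_s}H|\n u|,\qquad B=\int_{\Sigma_s}|\n u|^2,\\
y=4\pi-qB,\qquad P=4\pi N^2-\eta A+\eta^2B,\qquad\Phi=\frac may+\rho P.
\end{gathered}
\end{equation}
Thus $y(0)$ is the left-hand side of \eqref{ineq1} and \eqref{ineq2}, and $P(0)$ is the expression in braces in \eqref{ineq1}.

\begin{Theorem}\label{mono}
Let $(M,g)$ and $u$ be as in Theorem \ref{main}, and let $k\in(-1,1]$. Then almost every $s\in[0,1)$ is a regular value of $u$, and $\Phi$ extends to a locally absolutely continuous, nondecreasing function on $[0,1)$. It is constant if and only if $(M,g)$ is isometric to $(\mathcal M^3_{m,r_0},g_m)$, and then $\Phi\equiv0$.
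\end{Theorem}

We now compare our approach with the earlier ones. The quantity $-\Phi$ is one member of the two-parameter family of \cite{XYZ}, and for $m=0$ the function $\Phi$ is that of \cite{AMMO}. The proof is simplified in three places.

First, we do not regularize the equation. Monotonicity needs the Gauss-Bonnet theorem on almost every level set, and $u$ is too rough for the classical Sard theorem. For this reason \cite{AMMO,HMT,XYZ} solve a family of nondegenerate equations, prove an approximate monotonicity for their solutions, and pass to the limit. Benatti-Pluda-Pozzetta \cite{BPP} derive monotonicity formulas from $u$ itself for $p\le2$, but their Gauss-Bonnet-type theorem still uses the regularization, together with curvature varifolds. Whether the critical values of $u$ form a null set is left open in \cite{AMMO,BPP}. We prove that they do, by Hardy's inequality and a covering argument (Lemma \ref{sard}). To our knowledge this is new.

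Second, we solve no system of ODEs and need no sign analysis of its solutions. It turns out that $y(0)$ is a positive multiple of a weighted average of $\Phi$. Bounding this average below by $\Phi(0)$ gives \eqref{ineq1}, and bounding it above by the limit of $\Phi$ gives \eqref{ineq2}. For $m=0$, first-order relations of this kind among monotone quantities appear in \cite{M1,HMT,BFM2}.

Third, the proof in \cite{XYZ} uses a decay rate for the remainder in \eqref{expansion} and quotes an estimate for the Willmore energy of large level sets from \cite{AMMO}. We need neither, and bound $\Phi$ directly from \eqref{adm}.

Section 2 records the formulas for the model. Sections 3 and 4 contain the two halves of Theorem \ref{mono}. In Section 5 we bound $\Phi$ by the mass, and in Section 6 we deduce Theorems \ref{main}--\ref{capacity}.

\section{The $p$-capacitary function of a Schwarzschild manifold}

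Let $\ell$ be the radial arclength in $(\mathcal M^3_{m,r_0},g_m)$, so that $d\ell=(1+\frac m{2r})^2dr$. From \eqref{model} and \eqref{s},
\begin{equation}\label{warped}
\begin{gathered}
g_m=d\ell^2+\rho^2g_{\mathbb S^2},\qquad N^2=1-\frac{2m}\rho,\\
\frac{d\rho}{d\ell}=N,\qquad\frac{dN}{d\ell}=\frac m{\rho^2},\qquad\frac{ds}{d\ell}=\cp\rho^{-a-1}.
\end{gathered}
\end{equation}
Since $(a+1)(p-1)=2$, the flux $4\pi\rho^2(ds/d\ell)^{p-1}$ is constant. Hence $s$ is the solution to \eqref{plap} on the model. Its level sets have $H=2N/\rho=2\eta|\n s|$, $B=4\pi/q$ and $A=2\eta B$. As $\eta^2=N^2q$, we find that
\begin{equation}\label{vanish}
y\equiv P\equiv\Phi\equiv0\quad\hbox{on }(\mathcal M^3_{m,r_0},g_m).
\end{equation}

From now on a prime denotes $d/ds$. By \eqref{warped},
\begin{equation}\label{deriv}
\rho'=\eta\rho,\qquad q'=2a\eta q,\qquad\eta'=a\eta^2+\frac{mq}\rho.
\end{equation}
The function $\eta$ is positive, except at $s=0$ when $k=1$, and $\eta\to\infty$ as $s\to1$. Integrating $(1/\eta)'=-a-m/(\rho N^2)$ from $s$ to $1$, we see that wherever $\eta>0$,
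\begin{equation}\label{Lambda}
\Lambda(s):=\eta(s)\int_s^1\frac{d\sigma}{\rho N^2}>0\qquad\hbox{satisfies}\qquad m\Lambda=1-a(1-s)\eta.
\end{equation}
In particular $\Lambda(0)=(1-a\eta_0)/m$ for $0<|k|<1$. The substitution $r=r_0/\theta$ gives
\begin{equation}\label{Lambda0}
\Lambda(0)=\frac{(1+k)^{2a-1}(1-k)}{r_0}\int_0^1\frac{\theta^a\,d\theta}{(1+k\theta)^{2a}(1-k\theta)^2},
\end{equation}
which is continuous in $k\in(-1,1)$ and equals $1/((a+1)r_0)$ at $k=0$.

Finally, $1-s=\frac{\cp}a\rho^{-a}(1+o(1))$ as $s\to1$. Comparison with \eqref{expansion} shows that on $(M,g)$, as $|x|\to\infty$,
\begin{equation}\label{compare}
\rho(u)=|x|(1+o(1)),\qquad|\n u|=\cp\,\rho(u)^{-a-1}(1+o(1)).
\end{equation}

\section{Monotonicity}

Write $w=|\n u|$ and $Z=\{w=0\}$. The map $u:M\to[0,1)$ is proper, and $Z$ is a compact subset of $M\setminus\Sigma$. So all values near $0$ or near $1$ are regular. On $M\setminus Z$ let $\nu=\n u/w$. We denote by $h$, $\mathring h$, $H=\dv\nu$, $K$ and $\n^\top$ the second fundamental form of the level sets, its traceless part, the mean curvature, the Gauss curvature and the tangential gradient. The Gauss equation reads
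\begin{equation}\label{gauss}
K=-G(\nu,\nu)+\tfrac14H^2-\tfrac12|\mathring h|^2.
\end{equation}

\subsection{Identities where $|\n u|\ne0$}
The computation in this subsection goes back to \cite{St,AMO}, and the cut-off argument to \cite{AMMO}; see also \cite{BPP}, and \cite{Sa} for related Hessian estimates in $\rr^n$. On $M\setminus Z$ put
$$Y=\n w-(\Delta u)\nu=\n^\top w-Hw\,\nu,\qquad Q=|\mathring h|^2+|\n^\top\log w|^2+\frac a2H^2,$$
where we used $\Delta u=\nu(w)+Hw$.

\begin{Lemma}\label{pointwise}
On $M\setminus Z$, with a constant $C=C(a)$,
\begin{gather}
\nu(w)=-\tfrac{a+1}2Hw,\qquad\dv(w^2\nu)=-aHw^2,\qquad\dv Y=w\big(\Ric(\nu,\nu)+Q\big),\label{div}\\
|\n w|^2\le Cw^2Q,\qquad0\le\langle Y,\n w\rangle\le Cw^2Q.\label{sign}
\end{gather}
\end{Lemma}

\begin{proof}
The first identity is the equation $\dv(w^{p-1}\nu)=0$, and the second follows from it. Since $|\n^2u|^2-|\n w|^2=w^2|h|^2+|\n^\top w|^2$, Bochner's formula gives
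$$\Delta w=w\big(|h|^2+|\n^\top\log w|^2+\Ric(\nu,\nu)\big)+\nu(\Delta u).$$
Subtracting $\dv((\Delta u)\nu)=\nu(\Delta u)+\frac{1-a}2H^2w$ and using $|h|^2=|\mathring h|^2+\frac12H^2$, we get the third identity. The bounds \eqref{sign} hold because $a>0$ and
$$|\n w|^2=|\n^\top w|^2+\tfrac{(a+1)^2}4H^2w^2,\qquad\langle Y,\n w\rangle=|\n^\top w|^2+\tfrac{a+1}2H^2w^2.$$
\end{proof}

\begin{Lemma}\label{integral}
Let $s<t$ be regular values and $\Omega=\{s<u<t\}\setminus Z$. Then $wQ$ and $Hw^2$ are integrable on $\Omega$, and
\begin{equation}\label{AB}
A(s)-A(t)=\int_\Omega w\big(\Ric(\nu,\nu)+Q\big),\qquad B(s)-B(t)=a\int_\Omega Hw^2.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\varphi$ be smooth and nondecreasing, with $\varphi=0$ on $[0,1]$ and $\varphi=1$ on $[2,\infty)$. The field $\varphi(w/\delta)Y$ extends smoothly by zero across $Z$. For small $\delta>0$ the divergence theorem gives
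$$A(s)-A(t)=\int_\Omega\varphi\Big(\frac w\delta\Big)w\big(\Ric(\nu,\nu)+Q\big)+\int_\Omega\frac1\delta\,\dot\varphi\Big(\frac w\delta\Big)\langle Y,\n w\rangle.$$
The last integral is nonnegative by \eqref{sign}, and $w\Ric(\nu,\nu)$ is bounded. So $wQ\in L^1(\Omega)$ by monotone convergence. By \eqref{sign} again, the last integral is at most $C\int_{\Omega\cap\{w\le2\delta\}}wQ$, which tends to $0$ with $\delta$. This proves the first formula.

Next, $|H|w^2\le wH^2+w^3\in L^1(\Omega)$. Apply the divergence theorem to $\varphi(w/\delta)w^2\nu$. By \eqref{div}, the term containing $\dot\varphi$ is bounded by $C\int_{\Omega\cap\{w\le2\delta\}}|H|w^2\to0$, and the second formula follows.
\end{proof}

\subsection{A Sard theorem}
As is usual for Sard theorems in Sobolev spaces (see for instance \cite{DP}), we bound the oscillation on small balls by an integral and sum over a covering. Here the integral is the Dirichlet energy of $\sqrt w$, which in dimension three scales like the oscillation of $u$. The balls are selected by a computation familiar from Almgren's frequency function.

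\begin{Lemma}\label{sard}
Let $U\subset\rr^3$ be open, $v\in C^1(U)$, and $f\in W^{1,2}(U)\cap C^{0,\alpha}(U)$ for some $\alpha>0$. If $|Dv|\le f^2$, then $v(\{f=0\})$ has Lebesgue measure zero.
\end{Lemma}

\begin{proof}
Let $\BB\subset U$ be a closed ball of radius $r$, and let $v_\BB$ be the mean of $v$ on $\BB$. For $x\in\BB$,
\begin{equation}\label{osc}
|v(x)-v_\BB|\le C\int_\BB\frac{|Dv(z)|}{|x-z|^2}\,dz\le C\int_\BB\frac{f(z)^2}{|x-z|^2}\,dz\le C\int_\BB\Big(|Df|^2+\frac{f^2}{r^2}\Big).
\end{equation}
The first step is the potential estimate \cite[Lemma 7.16]{GT}. The last is Hardy's inequality $\int_{\rr^3}\psi^2|x-z|^{-2}dz\le4\int_{\rr^3}|D\psi|^2$, applied to a Sobolev extension $\psi$ of $f|_\BB$. By scaling, $C$ is an absolute constant.

We claim that each zero $x_0$ of $f$ is the center of arbitrarily small balls $\BB_r$ with
\begin{equation}\label{good}
\alpha^2\int_{\BB_r}f^2\le4r^2\int_{\BB_r}|Df|^2.
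\end{equation}
Otherwise, for all small $r$, the $C^1$ function $n(r)=\int_{\BB_r}f^2$ is positive and
$$r\frac{dn}{dr}=\int_{\BB_r}\dv\big(f^2\,(z-x_0)\big)\,dz\le3n+2r\sqrt n\,\|Df\|_{L^2(\BB_r)}\le(3+\alpha)n.$$
Then $r^{-3-\alpha}n(r)$ is nonincreasing, so it stays away from $0$ as $r\to0$. But $n(r)\le Cr^{3+2\alpha}$ by H\"older continuity. This contradiction proves the claim.

Let $S\subset\{f=0\}$ be compact and let $W\subset U$ be an open neighborhood of $S$. By Besicovitch's covering theorem, $S$ is covered by countably many closed balls $\BB^j\subset W$ which satisfy \eqref{good} and whose overlap is bounded by an absolute constant. By \eqref{osc} and \eqref{good},
$$|v(S)|\le\sum_j\osc_{\BB^j}v\le C(\alpha)\sum_j\int_{\BB^j}|Df|^2\le C(\alpha)\int_W|Df|^2.$$
As $W$ shrinks to $S$, the last integral tends to $\int_S|Df|^2$. This is zero, since $Df=0$ almost everywhere on $\{f=0\}$. The set $\{f=0\}$ is a countable union of compact sets, so we are done.
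\end{proof}

\begin{Proposition}\label{levels}
Almost every $s\in[0,1)$ is a regular value of $u$. Every regular level set $\Sigma_s$ is connected, and therefore $\int_{\Sigma_s}K\le4\pi$.
\end{Proposition}

\begin{proof}
By \eqref{sign}, $|\n\sqrt w|^2\le CwQ$ off $Z$. So by Lemma \ref{integral}, the locally Lipschitz functions $(\sqrt w-\delta)_+$ are bounded in $W^{1,2}_{loc}$ as $\delta\to0$, and their uniform limit $\sqrt w$ lies in $W^{1,2}_{loc}$. It is locally H\"older continuous because $\n u$ is. The first assertion follows from Lemma \ref{sard}, applied in finitely many charts covering $Z$, with $v=u$ and $f$ a constant multiple of $\sqrt w$.

The second assertion is well known \cite{HI,AMMO}; we include a proof. Let $s>0$ be regular. By the maximum principle, every component of $\{u<s\}$ meets $\Sigma$ and every component of $\{u>s\}$ is unbounded. So both sets are connected. If $\Sigma_s$ were disconnected, some loop would cross one of its components exactly once, and intersection with that component would define a nonzero class in $H^1(M,\Sigma;\mathbb Q)$. The other Betti numbers of $(M,\Sigma)$ vanish, since $M$ is connected and noncompact and $H_2(M,\Sigma)=0$. Hence $\chi(M)<\chi(\Sigma)$. But $M$ deformation retracts onto a compact $3$-manifold with boundary $\Sigma\sqcup\mathbb S^2$, so $\chi(M)=\frac12\chi(\Sigma)+1\ge\chi(\Sigma)$, a contradiction.
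\end{proof}

\subsection{Monotonicity of $\Phi$}
By \eqref{AB} and the co-area formula, $A$ and $B$ extend to locally absolutely continuous functions on $[0,1)$, and so do $y$, $P$ and $\Phi$. Using \eqref{gauss}, we have for almost every $s$
$$B'=-aA,\qquad-A'=\int_{\Sigma_s}\Big(\frac R2-K+\frac{|\mathring h|^2}2+|\n^\top\log w|^2+\frac{2a+1}4H^2\Big).$$
From \eqref{deriv} and $\rho N^2=\rho-2m$ we get
\begin{equation}\label{yprime}
y'=aq(A-2\eta B)
\end{equation}
and
$$(\rho N^2)'=\rho\eta,\qquad(\rho\eta)'=(a+1)\rho\eta^2+mq,\qquad(\rho\eta^2)'=(2a+1)\rho\eta^3+2mq\eta.$$
When we differentiate $\Phi=\frac may+4\pi\rho N^2-\rho\eta A+\rho\eta^2B$, the terms containing $mq$ cancel. What remains is
\begin{equation}\label{Phiprime}
\Phi'=\rho\eta\big\{4\pi-A'-(2a+1)(\eta A-\eta^2B)\big\}=\rho\eta\,\mathcal D,
\end{equation}
where
\begin{equation}\label{D}
\mathcal D=4\pi-\int_{\Sigma_s}K+\int_{\Sigma_s}\bigg(\frac R2+\frac{|\mathring h|^2}2+|\n^\top\log w|^2+(2a+1)\Big(\frac H2-\eta w\Big)^2\bigg).
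\end{equation}
By Proposition \ref{levels}, $\mathcal D\ge0$ almost everywhere. Hence $\Phi$ is nondecreasing.

\section{Rigidity}

In view of \eqref{vanish}, Theorem \ref{mono} will be proved once we identify $(M,g)$ under the assumption that $\Phi$ is constant. In that case $\mathcal D=0$ almost everywhere. By the co-area formula and continuity,
$$R=0,\qquad\n^\top w=0,\qquad h=\eta(u)\,w\,g|_{\nu^\perp}\qquad\hbox{on }M\setminus Z.$$
Then \eqref{div} and \eqref{deriv} give $\n\log w=-(a+1)\eta(u)\n u=-(a+1)\n\log\rho(u)$. So the continuous function $w\rho(u)^{a+1}$ is locally constant wherever it is nonzero. By \eqref{compare} it equals $\cp$ near infinity. The set where it equals $\cp$ is open and closed, and therefore $w=\cp\rho(u)^{-a-1}$ on all of $M$.

The flow of $\n u/w^2$ now identifies $M$ with $[0,1)\times\Sigma$, and $g=w^{-2}ds^2+g_s$ with $\partial_sg_s=2h/w=2\eta g_s$. By \eqref{warped} and \eqref{deriv}, this means that
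$$g=d\ell^2+\rho^2\gamma$$
for a fixed metric $\gamma$ on $\Sigma$. If $K_\gamma$ is the Gauss curvature of $\gamma$, then
$$0=R=\frac2{\rho^2}\Big(K_\gamma-N^2-2\rho\frac{dN}{d\ell}\Big)=\frac{2(K_\gamma-1)}{\rho^2}.$$
Also $\int_\Sigma K_\gamma\,dA_\gamma=4\pi$, because $\mathcal D=0$. So $(\Sigma,\gamma)$ is the unit round sphere and $g=g_m$. This completes the proof of Theorem \ref{mono}.

\section{Asymptotic behavior}

In this section $s\to1$, and $\|\cdot\|$ is the norm of $L^2(\Sigma_s)$. By \eqref{expansion} and \eqref{compare}, $\Sigma_s$ is a radial graph which, after scaling by $1/\rho$, converges to the unit sphere in $C^2$. Moreover $\rho H\to2$ and $\rho\eta w\to1$ uniformly on $\Sigma_s$. Consequently
\begin{equation}\label{limits}
\int_{\Sigma_s}K=4\pi,\qquad|\Sigma_s|=4\pi\rho^2(1+o(1)),\qquad y\to0,\qquad P\to0,
\end{equation}
and every smooth function $\psi$ on $\Sigma_s$, with mean $\bar\psi$, satisfies the Poincar\'e inequality
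\begin{equation}\label{poincare}
\|\psi-\bar\psi\|\le C\rho\|\n^\top\psi\|
\end{equation}
with $C$ independent of $s$. Put
$$E=\int_{\Sigma_s}\bigg(|\mathring h|^2+|\n^\top\log w|^2+2a\Big(\frac H2-\eta w\Big)^2\bigg).$$

\begin{Lemma}\label{flux}
$\displaystyle\liminf_{s\to1}\ \rho\Big(\int_{\Sigma_s}G(\nu,\nu)+E\Big)\ge-8\pi\madm.$
\end{Lemma}

\begin{proof}
We have $G=O(|x|^{-2-\tau})$, $\n\partial_i=O(|x|^{-1-\tau})$ and $\n X=\operatorname{id}+O(|x|^{-\tau})$. Since $\dv G=0$,
$$\dv\big(G(X,\cdot)\big)=-\tfrac12R+O(|x|^{-2-2\tau})\in L^1,\qquad\dv\big(G(\partial_i,\cdot)\big)=O(|x|^{-3-2\tau}).$$
Integrate between $\Sigma_s$ and $\{|x|=r\}$, and let $r\to\infty$. By \eqref{adm},
\begin{equation}\label{fluxes}
\int_{\Sigma_s}G(X,\nu)\to-8\pi\madm,\qquad\int_{\Sigma_s}G(\partial_i,\nu)=O(\rho^{-2\tau}).
\end{equation}

It remains to approximate $\nu$ by a combination of $X$ and the $\partial_i$. Let $\lambda$ be the mean of $\eta w$ on $\Sigma_s$, so that $\rho\lambda\to1$. By \eqref{poincare}, $\|\eta w-\lambda\|\le C\sqrt E$. Hence $\|h-\lambda g|_{\Sigma_s}\|\le C\sqrt E$. The components of the bounded field $V=\nu-\lambda X$ satisfy
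$$|\n^\top V^i|\le C\big|h-\lambda g|_{\Sigma_s}\big|+C\rho^{-1-\tau}.$$
Let $b=b^i\partial_i$, where $b^i=O(1)$ is the mean of $V^i$. By \eqref{poincare} again, $\|V-b\|\le C\rho(\sqrt E+\rho^{-\tau})$. Since $\|G\|\le C\rho^{-1-\tau}$,
$$\rho\,\Big|\int_{\Sigma_s}G(V-b,\nu)\Big|\le C\rho^{1-\tau}\big(\sqrt E+\rho^{-\tau}\big)\le\rho E+C\rho^{1-2\tau}.$$
Writing $\nu=\lambda X+b+(V-b)$ and using \eqref{fluxes}, we obtain
$$\rho\Big(\int_{\Sigma_s}G(\nu,\nu)+E\Big)\ge\rho\lambda\int_{\Sigma_s}G(X,\nu)-C\rho^{1-2\tau}.$$
The right-hand side tends to $-8\pi\madm$, because $\tau>\frac12$.
\end{proof}

To pass from this lemma to $\Phi$ we use a de l'H\^opital-type argument, as in \cite{AMMO,BFM2}.

\begin{Proposition}\label{bound}
$\Phi\le L:=8\pi(\madm-m)$ on $[0,1)$.
\end{Proposition}

\begin{proof}
For $s$ near $1$, \eqref{gauss} and \eqref{limits} give
$$4\pi-\eta A+\eta^2B=\int_{\Sigma_s}\bigg(-G(\nu,\nu)-\frac{|\mathring h|^2}2+\Big(\frac H2-\eta w\Big)^2\bigg).$$
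Combining this with $\rho N^2=\rho-2m$, \eqref{D}, $R\ge0$ and Lemma \ref{flux}, we get
$$\Phi-\rho\mathcal D=\frac may-8\pi m-\rho\Big(\int_{\Sigma_s}G(\nu,\nu)+E+\int_{\Sigma_s}\frac R2\Big)\le L+o(1).$$
Fix $L_1>L$. By \eqref{Phiprime}, for $s$ near $1$,
$$\Big(\frac{\Phi-L_1}\rho\Big)'=\frac\eta\rho\,(\rho\mathcal D-\Phi+L_1)\ge0.$$
On the other hand $(\Phi-L_1)/\rho\to0$ by \eqref{limits}. Hence $\Phi\le L_1$ near $s=1$, and then on all of $[0,1)$ by monotonicity. Now let $L_1\to L$.
\end{proof}

\section{Proof of the main results and applications}

Where $\eta>0$, we have $q=\eta^2/N^2$ and $(1/\eta)'=-a-m/(\rho N^2)$. So \eqref{yprime} yields
$$\Big(\frac y\eta\Big)'=\frac a{N^2}(\eta A-2\eta^2B)-\frac a{N^2}(4\pi N^2-\eta^2B)-\frac{my}{\rho N^2}=-\frac{a\Phi}{\rho N^2}.$$
Since $y/\eta\to0$ as $s\to1$, we arrive at the averaging formula
$$y(s)=a\eta(s)\int_s^1\frac{\Phi}{\rho N^2}\,d\sigma.$$
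Compare $\Phi$ under the integral sign with $\Phi(s)=\frac may+\rho P$ and with $L$. By \eqref{Lambda}, at every $s$ with $\eta(s)>0$,
\begin{align}
(1-s)y-\frac{\rho\Lambda}\eta P&=\int_s^1\frac{\Phi(\sigma)-\Phi(s)}{\rho N^2}\,d\sigma,\label{gap1}\\
aL\Lambda-y&=a\eta\int_s^1\frac{L-\Phi(\sigma)}{\rho N^2}\,d\sigma.\label{gap2}
\end{align}
Both integrands are nonnegative, by Theorem \ref{mono} and Proposition \ref{bound}.

\begin{proof}[Proof of Theorem \ref{main}]
At $s=0$ we have
$$\rho=(1+k)^2r_0,\qquad N=\frac{1-k}{1+k},\qquad\eta=\eta_0>0,\qquad\Lambda=\frac{1-a\eta_0}m.$$
So the nonnegativity of \eqref{gap1} and \eqref{gap2} at $s=0$ is exactly \eqref{ineq1} and \eqref{ineq2}. Equality in \eqref{ineq1} forces $\Phi\equiv\Phi(0)$, and equality in \eqref{ineq2} forces $\Phi\equiv L$. In either case $(M,g)$ is isometric to $(\mathcal M^3_{m,r_0},g_m)$ by Theorem \ref{mono}. Conversely, on that manifold $\Phi\equiv0=L$, and both equalities hold.
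\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
Here $N(0)=\eta(0)=0$, $\rho(0)=2m$ and $q(0)=2^{4a}I_a(1)^2$, so the middle term of \eqref{ineq3} is $y(0)$. As $s\to0$, we have $\rho\Lambda\to2$ by \eqref{Lambda}, and $P/\eta=4\pi\eta/q-A+\eta B\to-A(0)$. Monotone convergence in \eqref{gap1} gives
$$y(0)+2A(0)=\int_0^1\frac{\Phi(\sigma)-\Phi(0)}{\rho N^2}\,d\sigma\ge0.$$
This is the first inequality. The second is $\frac may(0)=\Phi(0)\le L$. Equality in either makes $\Phi$ constant, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{capacity}]
If $k<1$, then $P(0)=\int_\Sigma(\frac H2-\eta_0w)^2\ge0$ by the choice of $k$. If $k=1$, then $H=0$. So \eqref{ineq1} or \eqref{ineq3} gives $y(0)\ge0$, with equality only on the model. Then \eqref{ineq2} or \eqref{ineq3} gives $\madm\ge m$. Also, $y(0)\ge0$ says that $B(0)\le4\pi\cp^2\rho(0)^{-2a}$, and H\"older's inequality
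$$4\pi\cp^{p-1}=\int_\Sigma w^{p-1}\le B(0)^{\frac{p-1}2}|\Sigma|^{\frac{3-p}2}$$
yields $|\Sigma|\ge4\pi\rho(0)^2$, which is the second inequality. Equality in either forces $y(0)=0$. On the model both equalities hold.
\end{proof}

\begin{Remark}
Let $\Psi(s)$ denote the quantity in \eqref{gap1}. The monotone quantity of \cite{XYZ} with parameters $C_1,C_2$ is $F=-C_2\cp\Phi-C_1\Psi$, and the coefficient of $A$ in it is $\rho(C_2\cp\eta-C_1\Lambda)$. Since $\Psi'=-(\Lambda/\eta)\Phi'$, we have $F'=-\rho(C_2\cp\eta-C_1\Lambda)\mathcal D$. Thus $F$ is nonincreasing whenever that coefficient is nonnegative, which is the condition imposed in \cite{XYZ}.
\end{Remark}

\end{document}
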